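\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\I}{\mathbb I}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\rU}{\mathrm U}
\newcommand{\cA}{\mathcal A}
\newcommand{\Y}{{\mathscr Y}}
\newcommand{\Yi}{{{}^\imath\mathscr Y}}
\newcommand{\YiJ}{{{}^\imath\mathscr Y_\jmath}}
\newcommand{\br}[1]{\langle #1\rangle}
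\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof for split twisted Yangians]{A short proof of the minimalistic presentation and coideal structure of split twisted Yangians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lu's minimalistic presentation of the twisted Yangians of split type. All Drinfeld relations are derived from the low-degree ones by a single induction in the algebra itself, with no use of the twisted current algebra, of a PBW theorem, or of the Serre relations. We then realize these algebras as coideal subalgebras of Yangians, in all types and without R-matrix presentations, and recover the estimates for their Drinfeld generators.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
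Let $\g$ be a complex simple Lie algebra and let $\Y$ be its Yangian \cite{Dri85,Dri87}. Twisted Yangians are coideal subalgebras of $\Y$ attached to involutions of $\g$. The first examples, due to Olshanski \cite{Ols92}, were defined through R-matrices. A definition for every involution, in terms of Drinfeld's $J$ presentation, was given in \cite{Mac02,BR17}. We write $\YiJ$ for the algebra attached in this way to the Chevalley involution. For the same involution, Lu, Wang and Zhang \cite{LWZ25} defined an algebra $\Yi$ by current generators $h_{i,2r+1},b_{i,r}$ and relations. Their definition makes no reference to $\Y$.

The two constructions were identified by Lu \cite{Lu25}, outside type $\mathsf G_2$. His main tool is a finite presentation of $\Yi$, modelled on the presentations of $\Y$ in \cite{Lev93a,GNW18}.

\subsection{The problem}
Our aim is to simplify the proofs of these results. In \cite{Lu25}, the finite presentation is first proved for the twisted current algebra, by a chain of low-degree lemmas and an induction with four cases. This relies on a presentation of that Lie algebra from \cite{LWZ25}. The result is lifted to $\Yi$ by the PBW theorem of \cite{LWZ25}, whose proof goes through the Drinfeld presentation of affine $\imath$quantum groups. In types $\mathsf A_1$ and $\mathsf B_2$, the embedding into $\Y$ also requires Gauss decompositions of R-matrix presentations.

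There have been three further developments. Huang and Lu \cite{HL26} treated the quasi-split types, again through the twisted current algebra and the PBW theorem. They also showed that an extra relation imposed in \cite{Lu25} is redundant in rank at least two, which settled type $\mathsf G_2$. Lu \cite{Lu26} recovered a finite presentation, outside type $\mathsf A_1$, from a PBW theorem for coideal subalgebras and a presentation of the twisted current algebra. Regelskis \cite{Reg26} obtained the current relations in types $\mathsf{BCD}$ from the R-matrix presentation.

\subsection{Minimalistic presentation}
The main theorem is \cite[Theorem 3.1]{Lu25}. We prove it in the sharper form found in \cite{HL26}.

\begin{alphatheorem}[Theorem \ref{thm:min}]\label{A}
The relations \eqref{m1}--\eqref{m3} and the finite Serre relations \eqref{serre}, supplemented by \eqref{m4} in type $\mathsf A_1$, give a presentation of $\Yi$ on the generators $h_{i,1},b_{i,0},b_{i,1}$.
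\end{alphatheorem}

Our proof uses only the definition of $\Yi$. We encode products of the $b_{i,r}$ by polynomials. The relation between $h$ and $b$ then comes from grouping a product of three $b$'s in two ways. In each even degree one obstruction $X_i$ remains at each node $i$, and we show that
\[
[h_{i,2p+1},h_{j,2q+1}]=2(\alpha_i,\alpha_j)(2p+1)X_j .
\]
The skew-symmetry of the left side forces the obstructions to vanish.

Two ideas here go back to Levendorskii \cite{Lev93a} and are also used in \cite{GNW18,Lu25}: relations are propagated by the degree-one Cartan elements, and a Cartan commutator is evaluated in two ways. The polynomial notation is borrowed from the theory of correlation functions and shuffle algebras; see \cite{En00}, and \cite{GTL13} for Yangians.

\subsection{Embedding into Yangians}
The main application is \cite[Theorem 4.1]{Lu25}, which was extended to type $\mathsf G_2$ in \cite{HL26}.

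\begin{alphatheorem}[Theorem \ref{thm:embed}]\label{B}
For every simple $\g$, the formulas \eqref{e1}--\eqref{e2} define an isomorphism from $\Yi$ onto the right coideal subalgebra $\YiJ$ of $\Y$.
\end{alphatheorem}

The formulas are Lu's, as is the plan of checking the relations of Theorem \ref{A} and then passing to the associated graded. We write the degree-one generators as values of one linear map $P$. A single commutation rule for $P$ gives both \eqref{m2} and \eqref{m3}, and the definition of $P$ shows that the image is $\YiJ$. Type $\mathsf A_1$ is deduced from type $\mathsf A_2$ by projecting to a Levi subalgebra. Besides standard facts about $\g$ and $\Y$, we quote only the spanning half of the PBW theorem for $\Yi$, and only to prove injectivity.

\subsection{Estimates of generators}
For completeness we also prove the remaining result of \cite{Lu25}, its Theorem 5.1. It is not needed for Theorems \ref{A} and \ref{B}.

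\begin{alphatheorem}[Theorem \ref{thm:est}]\label{C}
The Drinfeld generators of $\Yi$ and their coproducts satisfy the congruences \eqref{c1}--\eqref{c4}.
\end{alphatheorem}

Our error terms lie in the Borel subalgebra of $\Y$. For the Cartan currents, this is the stronger form recorded as \cite[Conjecture 5.2]{Lu25}.

\subsection{Organization}
Section \ref{sec:pre} fixes notation and states the results that we quote. Theorems \ref{A}, \ref{B} and \ref{C} are proved in Sections \ref{sec:min}, \ref{sec:embed} and \ref{sec:est}, respectively.

\section{Yangians and twisted Yangians}\label{sec:pre}
We work over $\bC$, and write $\bN=\{0,1,2,\dots\}$ and $\{x,y\}=xy+yx$.

\subsection{Lie algebras}
Fix a nondegenerate invariant symmetric form $(\cdot,\cdot)$ on $\g$, a Cartan subalgebra $\h$ with root system $\Phi$, and positive roots $\Phi^+$ with simple roots $\alpha_i$, $i\in\I$. Put
\[
a_{ij}=\tfrac12(\alpha_i,\alpha_j),\qquad d_i=a_{ii},\qquad c_{ij}=2a_{ij}/d_i .
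\]
Choose $x_i^\pm\in\g_{\pm\alpha_i}$ with $(x_i^+,x_i^-)=1$ and let $\xi_i=[x_i^+,x_i^-]$, so that $\alpha(\xi_i)=(\alpha,\alpha_i)$. The Chevalley involution $\omega$ sends $x_i^\pm$ to $-x_i^\mp$. Its eigenspaces for $1$ and $-1$ are denoted by $\fk$ and $\fp$.

Choose $x_\alpha\in\g_\alpha$, $\alpha\in\Phi$, with $x_{\pm\alpha_i}=x_i^\pm$, $(x_\alpha,x_{-\alpha})=1$ and $\omega(x_\alpha)=-x_{-\alpha}$. If $\alpha$, $\beta$ and $\alpha+\beta$ are roots, then there is a scalar $\eta_{\alpha,\beta}=-\eta_{\beta,\alpha}$ such that
\begin{equation}\label{eta}
[x_\alpha,x_\beta]=\eta_{\alpha,\beta}x_{\alpha+\beta},\qquad [x_{-\alpha},x_{\alpha+\beta}]=\eta_{\alpha,\beta}x_\beta .
\end{equation}
The second equality follows from the first by applying $\omega$ and using the invariance of the form.

For $\alpha\in\Phi^+$ let $b_\alpha=x_\alpha-x_{-\alpha}$ and $y_\alpha=x_\alpha+x_{-\alpha}$, and abbreviate $b_i=b_{\alpha_i}$, $y_i=y_{\alpha_i}$. The $b_\alpha$ span $\fk$, and induction on height shows that the $b_i$ generate it. The $y_\alpha$ and $\h$ span $\fp$. For $\zeta\in\h$ we have
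\begin{equation}\label{lie}
[\zeta,b_\alpha]=\alpha(\zeta)y_\alpha,\qquad [\zeta,y_\alpha]=\alpha(\zeta)b_\alpha,\qquad [b_i,y_j]+[b_j,y_i]=4\delta_{ij}\xi_i .
\end{equation}

\subsection{Yangians}
The Yangian $\Y$ has generators $\xi_{i,r},x^\pm_{i,r}$, for $i\in\I$ and $r\in\bN$ \cite{Dri87}. Its defining relations are
\begin{gather}
[\xi_{i,r},\xi_{j,s}]=0,\qquad [x^+_{i,r},x^-_{j,s}]=\delta_{ij}\xi_{i,r+s},\label{y1}\\
[\xi_{i,0},x^\pm_{j,s}]=\pm2a_{ij}x^\pm_{j,s},\qquad
[\xi_{i,r+1},x^\pm_{j,s}]-[\xi_{i,r},x^\pm_{j,s+1}]=\pm a_{ij}\{\xi_{i,r},x^\pm_{j,s}\},\label{y2}\\
[x^\pm_{i,r+1},x^\pm_{j,s}]-[x^\pm_{i,r},x^\pm_{j,s+1}]=\pm a_{ij}\{x^\pm_{i,r},x^\pm_{j,s}\},\notag\\
\mathrm{Sym}_{r_1,\dots,r_m}\ad(x^\pm_{i,r_1})\cdots\ad(x^\pm_{i,r_m})(x^\pm_{j,s})=0\qquad(i\ne j,\ m=1-c_{ij}).\notag
\end{gather}
Filter $\Y$ by $\deg\xi_{i,r}=\deg x_{i,r}^\pm=r$. The PBW theorem \cite{Lev93b} identifies $\gr\Y$ with $\rU(\g[z])$, the symbols of the generators being $\xi_iz^r$ and $x_i^\pm z^r$. In particular $\rU(\g)\subset\Y$.

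Let $T:\h\to\Y$ be the linear map with $T(\xi_i)=\xi_{i,1}-\frac12\xi_{i}^2$. By \eqref{y1} and \eqref{y2},
\begin{equation}\label{T}
[T(\zeta),T(\zeta')]=0,\qquad [T(\zeta),x^\pm_{j,r}]=\pm\alpha_j(\zeta)x^\pm_{j,r+1}.
\end{equation}
We need the following facts about the $J$ presentation and the Hopf structure; see \cite{Dri87,GRW19,GNW18}. There is a linear map $J:\g\to\Y$ such that, for $x,x'\in\g$ and $\zeta\in\h$,
\begin{equation}\label{J}
[x,J(x')]=J([x,x']),\qquad J(\zeta)=T(\zeta)+\tfrac14\sum_{\alpha\in\Phi^+}\alpha(\zeta)\{x_\alpha,x_{-\alpha}\}.
\end{equation}
The counit $\varepsilon$ kills all generators, the elements of $\g$ are primitive, and
\begin{equation}\label{DT}
\Delta(T(\zeta))=T(\zeta)\otimes1+1\otimes T(\zeta)-\sum_{\alpha\in\Phi^+}\alpha(\zeta)\,x_{-\alpha}\otimes x_\alpha .
\end{equation}

\subsection{Twisted Yangians}
Let $C_\fk=-\frac12\sum_{\alpha\in\Phi^+}b_\alpha^2$ be the Casimir element of $\fk$.

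\begin{dfn}[\cite{Mac02,BR17}]
For $y\in\fp$ put $B(y)=J(y)-\frac14[y,C_\fk]$. The subalgebra of $\Y$ generated by $\fk$ and $B(\fp)$ is denoted by $\YiJ$.
\end{dfn}

Since $C_\fk$ commutes with $\fk$, we have $[x,B(y)]=B([x,y])$ for $x\in\fk$.

\begin{dfn}[\cite{LWZ25}, in the normalization of \cite{Lu25}]
The algebra $\Yi$ has generators $h_{i,2r+1},b_{i,r}$, for $i\in\I$ and $r\in\bN$. With the conventions $h_{i,-1}=1$ and $h_{i,2r}=0$, its defining relations are, for $r,s\in\bN$,
\begin{align}
[h_{i,r},h_{j,s}]&=0,\label{hh}\\
[h_{i,r+1},b_{j,s}]-[h_{i,r-1},b_{j,s+2}]&=2a_{ij}\{h_{i,r-1},b_{j,s+1}\}+a_{ij}^2[h_{i,r-1},b_{j,s}],\label{hb}\\
[b_{i,r+1},b_{j,s}]-[b_{i,r},b_{j,s+1}]&=a_{ij}\{b_{i,r},b_{j,s}\}-2\delta_{ij}(-1)^sh_{i,r+s+1},\label{bb}\\
\chi_{ij}(\ad b_{i,0})(b_{j,0})&=0\qquad(i\ne j).\label{serre}
\end{align}
In the finite Serre relations \eqref{serre}, the polynomial $\chi_{ij}(v)$ is $v$, $v^2+d_i$, $v(v^2+4d_i)$ or $(v^2+d_i)(v^2+9d_i)$ according as $c_{ij}=0,-1,-2$ or $-3$.
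\end{dfn}

Filter $\Yi$ by $\deg h_{i,r}=\deg b_{i,r}=r$. The twisted current algebra $\g[z]^{\check\omega}=\fk[z^2]\oplus z\fp[z^2]$ is generated by the elements $2\xi_iz^{2r+1}$ and $(x_i^+-(-1)^rx_i^-)z^r$. By \cite[Corollary 4.13]{LWZ25}, sending these to the symbols of $h_{i,2r+1}$ and $b_{i,r}$ defines a surjective homomorphism
\begin{equation}\label{rho}
\varrho:\rU(\g[z]^{\check\omega})\longrightarrow\gr\Yi .
\end{equation}
The injectivity of $\varrho$ is also proved there, but we do not use it.

\section{A minimalistic presentation}\label{sec:min}

\subsection{The presentation}
Consider the following relations among elements $h_{i,1},b_{i,0},b_{i,1}$, $i\in\I$:
\begin{align}
[h_{i,1},h_{j,1}]&=0,\label{m1}\\
[h_{i,1},b_{j,0}]&=4a_{ij}b_{j,1},\label{m2}\\
[b_{i,1},b_{j,0}]-[b_{i,0},b_{j,1}]&=a_{ij}\{b_{i,0},b_{j,0}\}-2\delta_{ij}h_{i,1},\label{m3}\\
\big[h_{i,1},[b_{i,1},[h_{i,1},b_{i,1}]]\big]&=4d_i^2\,[b_{i,1}^2,h_{i,1}].\label{m4}
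\end{align}

\begin{thm}\label{thm:min}
If $\g$ has rank at least two, then \eqref{m1}--\eqref{m3} and \eqref{serre} are defining relations for $\Yi$ on the generators $h_{i,1},b_{i,0},b_{i,1}$. In type $\mathsf A_1$ the same is true once \eqref{m4} is added. In all types, \eqref{m4} holds in $\Yi$ for every $i$.
\end{thm}

By the last assertion, \eqref{m4} may be added at any node in types $\mathsf B_2$ and $\mathsf G_2$, which gives the formulation of \cite{Lu25}.

Let $\cA$ be the algebra generated by $h_{i,1},b_{i,0},b_{i,1}$ subject to \eqref{m1}--\eqref{m3}, and also to \eqref{m4} in type $\mathsf A_1$. No Serre relations are imposed. For $r\in\bN$ define
\begin{equation}\label{def}
b_{i,r}=\Big(\frac{\ad h_{i,1}}{4d_i}\Big)^{r}(b_{i,0}),\qquad
h_{i,2r+1}=(-1)^r\big([b_{i,r},b_{i,r+1}]+d_ib_{i,r}^2\big),
\end{equation}
and set $h_{i,-1}=1$, $h_{i,2r}=0$. By \eqref{m2} and \eqref{m3}, this agrees with the given $b_{i,1}$ and $h_{i,1}$.

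\begin{prop}\label{prop}
The relations \eqref{hh}--\eqref{bb} hold in $\cA$.
\end{prop}

We prove the proposition in \S\ref{ss:prop} and deduce the theorem in \S\ref{ss:thm}.

\subsection{Proof of Proposition \ref{prop}}\label{ss:prop}
The operators $\ad h_{k,1}$ commute with each other, so \eqref{m2} gives
\begin{equation}\label{shift}
[h_{k,1},b_{i,r}]=4a_{ki}b_{i,r+1}.
\end{equation}
For $f\in\bC[z_1,\dots,z_\ell]$, let $\br{f}_{i_1\cdots i_\ell}\in\cA$ be the image of
\[
f\prod_{k<l}(z_l-z_k+a_{i_ki_l})
\quad\text{under the linear map}\quad
z_1^{r_1}\cdots z_\ell^{r_\ell}\mapsto b_{i_1,r_1}\cdots b_{i_\ell,r_\ell}.
\]
Only $\ell\le3$ is needed. For example, $\br{z^r}_i=b_{i,r}$ and
\[
\br{z_1^rz_2^s}_{ij}=b_{i,r}b_{j,s+1}-b_{i,r+1}b_{j,s}+a_{ij}b_{i,r}b_{j,s}.
\]
The relation \eqref{bb} that we have to prove becomes
\begin{equation}\label{bb2}
\br{z_1^rz_2^s}_{ij}+\br{z_1^sz_2^r}_{ji}=2\delta_{ij}(-1)^sh_{i,r+s+1},
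\end{equation}
and \eqref{shift} implies
\begin{equation}\label{mult}
[h_{k,1},\br{f}_{ij}]=4\br{(a_{ki}z_1+a_{kj}z_2)f}_{ij}.
\end{equation}

\subsubsection*{\bf Step 1} We begin with the rules for reordering the letters.

\begin{lem}\label{lem:swap}
If $i\ne j$, then \eqref{bb2} holds. Moreover,
\begin{equation}\label{three}
\br{g(z_1,z_2,z_3)}_{iij}=\br{g(z_2,z_3,z_1)}_{jii}
\end{equation}
for every polynomial $g$ if $i\ne j$, and for every symmetric polynomial $g$ if $i=j$.
\end{lem}

\begin{proof}
Let $i\neq j$. The polynomials $f$ with $\br{f(z_1,z_2)}_{ij}=-\br{f(z_2,z_1)}_{ji}$ form a subspace, which contains $1$ by \eqref{m3}. By \eqref{mult}, it is stable under multiplication by $a_{ii}z_1+a_{ij}z_2$ and by $a_{ji}z_1+a_{jj}z_2$. These forms are linearly independent, so the subspace is all of $\bC[z_1,z_2]$. This proves \eqref{bb2}. Applying the same rule to adjacent letters of a longer word, we get
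\[
\br{g(z_1,z_2,z_3)}_{iij}=-\br{g(z_1,z_3,z_2)}_{iji}=\br{g(z_2,z_3,z_1)}_{jii}.
\]
If $i=j$ and $g$ is symmetric, the two sides of \eqref{three} are the same expression.
\end{proof}

\subsubsection*{\bf Step 2} Put $\sigma=z_1+z_2$ and $\pi=-z_1z_2$, so that $h_{i,2m+1}=\br{\pi^m}_{ii}$. Everything will follow from the statements
\begin{equation}\tag{$S_m$}
\br{\sigma^k\pi^m}_{ii}=0\qquad\text{for all }i\in\I\text{ and }k\ge1 .
\end{equation}
By \eqref{mult}, we have $(4d_i)^k\br{\sigma^k\pi^m}_{ii}=(\ad h_{i,1})^k(h_{i,2m+1})$. Hence $(S_0)$ holds, and $(S_m)$ follows from its case $k=1$.

\begin{lem}\label{lem:key}
Let $n\ge1$, assume $(S_m)$ for all $m<n$, and put $X_j=\br{\sigma\pi^n}_{jj}$. Let $p,q\in\bN$ with $p+q=n$, and suppose that $i\ne j$ or $p<n$. Then \eqref{hb} holds for $r\le 2p$ and all $s$, and
\begin{equation}\label{key}
[h_{i,2p+1},h_{j,2q+1}]=4a_{ij}(2p+1)X_j .
\end{equation}
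\end{lem}

\begin{proof}
Write $a=a_{ij}$. The relation \eqref{hb} is trivial for odd $r$, and it is \eqref{shift} for $r=0$. So let $r=2m+2$ with $0\le m<p$. Write $w=z_3$, and define linear maps $L,R:\bC[\sigma,\pi,w]\to\cA$ by
\[
L(fw^l)=\br{f}_{ii}\,b_{j,l},\qquad R(fw^l)=b_{j,l}\br{f}_{ii}\qquad(f\in\bC[\sigma,\pi]).
\]
For $g\in\bC[\sigma,\pi,w]$, the identity \eqref{three} reads
\[
L\Big(\big((w+a)^2-(w+a)\sigma-\pi\big)g\Big)=R\Big(\big((w-a)^2-(w-a)\sigma-\pi\big)g\Big).
\]
If $i\ne j$, take $g=\pi^mw^s$. If $i=j$, take $g=(\pi-\sigma w)^m(\sigma+w)^s$, which is symmetric in $z_1,z_2,z_3$. In the arguments of $L$ and $R$, every monomial divisible by $\sigma$ has $\pi$-degree at most $m$ in the first case and at most $m+1$ in the second. In both cases this degree is less than $n$, so $L$ and $R$ kill the monomial. We may therefore set $\sigma=0$, and we obtain
\begin{multline*}
h_{i,2m+1}(b_{j,s+2}+2ab_{j,s+1}+a^2b_{j,s})-h_{i,2m+3}b_{j,s}\\
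=(b_{j,s+2}-2ab_{j,s+1}+a^2b_{j,s})h_{i,2m+1}-b_{j,s}h_{i,2m+3}.
\end{multline*}
This is \eqref{hb} for $r=2m+2$.

To prove \eqref{key}, let $H=1+\sum_{m\ge0}h_{i,2m+1}t^{m+1}$, extend the brackets $t$-linearly, and work modulo $t^{p+2}$. The relations \eqref{hb} for $r\le2p$ say that $H\br{(1-t(z+a)^2)f}_j=\br{(1-t(z-a)^2)f}_jH$ for all $f$. Equivalently,
\begin{equation}\label{conj}
H\br{f}_j=\br{\gamma f}_jH,\qquad\text{where }\gamma(z)=\frac{1-t(z-a)^2}{1-t(z+a)^2}.
\end{equation}
Moving $H$ past both factors of $h_{j,2q+1}=\br{\pi^q}_{jj}$ gives
\begin{equation}\label{Hh}
[H,h_{j,2q+1}]=\big\langle(\gamma(z_1)\gamma(z_2)-1)\pi^q\big\rangle_{jj}\,H .
\end{equation}
Now
\[
\gamma(z_1)\gamma(z_2)-1=4at\sigma\cdot\frac{1+t(\pi-a^2)}{(1-t(z_1+a)^2)(1-t(z_2+a)^2)}.
\]
Expand the fraction as $\sum_kg_kt^k$. Each $g_k$ is a symmetric polynomial in $z_1,z_2$ of degree at most $2k$, so it is a scalar multiple of $\pi^k$ plus terms of smaller $\pi$-degree. The scalar is found by keeping the terms of degree $2k$ and setting $\sigma=0$. This turns the fraction into
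\[
\frac{1+t\pi}{(1-t\pi)^2}=\sum_{k\ge0}(2k+1)\pi^kt^k .
\]
By hypothesis, $\br{\sigma g_k\pi^q}_{jj}$ is therefore zero for $k<p$ and equal to $(2p+1)X_j$ for $k=p$. The coefficient of $t^{p+1}$ in \eqref{Hh} gives \eqref{key}.
\end{proof}

\subsubsection*{\bf Step 3} We prove $(S_n)$ by induction on $n\ge1$. In the notation of Lemma \ref{lem:key}, we must show that $X_i=0$ for each $i$. Suppose that $a_{ij}\ne0$, and that $i\ne j$ or $p,q<n$. Then \eqref{key} and the skew-symmetry of the commutator give
\begin{equation}\label{skew}
(2p+1)X_j+(2q+1)X_i=0\qquad(p+q=n).
\end{equation}
If the rank is at least two, choose $j\ne i$ with $a_{ij}\ne0$. Taking $p=0$ and $p=n$ gives $X_j=-(2n+1)X_i$ and $X_i=-(2n+1)X_j$, so $X_i=0$. In rank one with $n\ge2$, take $j=i$ and $p=1$ in \eqref{skew}. In rank one with $n=1$, use \eqref{m4}: by \eqref{def}, the difference of its two sides is
\begin{equation}\label{extra}
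4d_i\big[h_{i,1},[b_{i,1},b_{i,2}]+d_ib_{i,1}^2\big]=-4d_i[h_{i,1},h_{i,3}],
\end{equation}
which equals $-16d_i^2X_i$. This completes the induction.

Lemma \ref{lem:key} now applies for every $n$, with $X_j=0$. It yields all of \eqref{hb}. It also yields $[h_{i,2p+1},h_{j,2q+1}]=0$ whenever $q\ge1$, which gives \eqref{hh} by skew-symmetry and \eqref{m1}. Finally, modulo $\sigma$ the symmetric polynomial $z_1^rz_2^s+z_1^sz_2^r$ equals $2(-1)^s\pi^{(r+s)/2}$ if $r+s$ is even, and $0$ if $r+s$ is odd. So the statements $(S_m)$ give \eqref{bb2} for $i=j$. The case $i\ne j$ is in Lemma \ref{lem:swap}. \qed

\subsection{Proof of Theorem \ref{thm:min}}\label{ss:thm}
Let $\Yi^{\min}$ be the quotient of $\cA$ by \eqref{serre}. In $\Yi$, the relations \eqref{m1}--\eqref{m3} are special cases of \eqref{hh}--\eqref{bb}. The formulas \eqref{def} also hold there, by \eqref{hb} with $r=0$ and \eqref{bb} with $i=j$, $r=s$. Hence $h_{i,1},b_{i,0},b_{i,1}$ generate $\Yi$, and \eqref{m4} holds in $\Yi$ for every $i$ by \eqref{extra} and \eqref{hh}. We obtain a homomorphism $\Yi^{\min}\to\Yi$. Proposition \ref{prop} provides one in the opposite direction. Both fix the generators $h_{i,1},b_{i,0},b_{i,1}$, so they are mutually inverse. \qed

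\section{Coideal structures}\label{sec:embed}

\subsection{Embedding into Yangians}
We now apply Theorem \ref{thm:min} to compare $\Yi$ with $\YiJ$.

\begin{thm}\label{thm:embed}
For every simple $\g$ there is an injective algebra homomorphism $\varphi:\Yi\to\Y$ such that
\begin{gather}
\varphi(b_{i,0})=x_i^+-x_i^-,\qquad
\varphi(h_{i,1})=2\xi_{i,1}-\xi_i^2+\sum_{\alpha\in\Phi^+}(\alpha,\alpha_i)x_\alpha^2,\label{e1}\\
\varphi(b_{i,1})=x_{i,1}^++x_{i,1}^-+\tfrac12\sum_{\alpha\in\Phi^+}\{[x_i^+,x_\alpha],x_\alpha\}-\tfrac12\{x_i^+,\xi_i\}.\label{e2}
\end{gather}
Its image is $\YiJ$. When $\Yi$ is identified with this image, $\Delta(\Yi)\subset\Yi\otimes\Y$ and
\begin{equation}\label{Dh}
\Delta(h_{i,1})=h_{i,1}\otimes1+1\otimes h_{i,1}+2\sum_{\alpha\in\Phi^+}(\alpha,\alpha_i)\,b_\alpha\otimes x_\alpha .
\end{equation}
\end{thm}

The proof, given in \S\ref{ss:embed}, rests on three lemmas.

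\subsection{The map $P$}
Define a linear map $P:\fp\to\Y$ by
\begin{equation}\label{P}
P(y)=B(y)+\tfrac18\sum_{\alpha\in\Phi^+}\{[y,y_\alpha],b_\alpha\}
=J(y)+\tfrac14\sum_{\alpha\in\Phi^+}\{[y,x_\alpha],b_\alpha\}.
\end{equation}
The first expression shows that $P(y)-B(y)\in\rU(\fk)$. The second, together with \eqref{J}, gives
\begin{equation}\label{Ph}
P(\zeta)=T(\zeta)+\tfrac12\sum_{\alpha\in\Phi^+}\alpha(\zeta)x_\alpha^2\qquad(\zeta\in\h).
\end{equation}
So the element prescribed for $\varphi(h_{i,1})$ is $2P(\xi_i)$.

\begin{lem}\label{lem:inv}
The tensor $\Theta_i=\sum_{\alpha\in\Phi^+\setminus\{\alpha_i\}}x_\alpha\otimes x_\alpha$ is invariant under $\ad b_i$.
\end{lem}

\begin{proof}
The vectors $x_\alpha$ in this sum span a subspace stable under $\ad x_i^\pm$. They are an orthonormal basis of it for the symmetric form $-(x,\omega x')$, which is $\fk$-invariant.
\end{proof}

\begin{lem}\label{lem:P}
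For $y\in\fp$ we have
\begin{equation}\label{bP}
[b_i,P(y)]=P([b_i,y])+\tfrac14\{[y,\xi_i],b_i\}.
\end{equation}
Moreover, $P(y_i)$ is the right side of \eqref{e2}.
\end{lem}

\begin{proof}
Applying $(1-\omega)\otimes(1+\omega)$ to $\Theta_i$ shows that $\ad b_i$ kills $\sum_{\alpha\in\Phi^+\setminus\{\alpha_i\}}y_\alpha\otimes b_\alpha$. Hence it sends $\sum_{\alpha\in\Phi^+}y_\alpha\otimes b_\alpha$ to $[b_i,y_i]\otimes b_i=2\xi_i\otimes b_i$. As $B$ is $\fk$-equivariant, \eqref{bP} follows from the first expression in \eqref{P}.

By Lemma \ref{lem:inv}, the element $S=\sum_{\alpha\in\Phi^+\setminus\{\alpha_i\}}x_\alpha^2$ commutes with $b_i$. Choose $\zeta\in\h$ with $\alpha_i(\zeta)=1$. Then $P(\zeta)=T(\zeta)+\frac12(x_i^+)^2+\frac14[\zeta,S]$, so \eqref{bP} and \eqref{T} give
\[
P(y_i)=[P(\zeta),b_i]=x_{i,1}^++x_{i,1}^--\tfrac12\{x_i^+,\xi_i\}+\tfrac14[y_i,S].
\]
Since $y_i=2x_i^+-b_i$, the last term equals $\frac12[x_i^+,S]$, as required.
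\end{proof}

The next proof is a condensed form of the cancellation found in \cite[\S4.2]{Lu25}.

\begin{lem}\label{lem:comm}
For $\zeta,\zeta'\in\h$ we have $[P(\zeta),P(\zeta')]=0$.
\end{lem}

\begin{proof}
Put $\alpha\wedge\beta=\alpha(\zeta)\beta(\zeta')-\alpha(\zeta')\beta(\zeta)$. Expand the commutator by \eqref{Ph}, use $[T(\zeta),T(\zeta')]=0$, and express the remaining $T$'s through $J$ by \eqref{J}. The terms containing $J$ cancel, because $\beta(\zeta')[J(\zeta),x_\beta^2]=\beta(\zeta)\beta(\zeta')\{J(x_\beta),x_\beta\}$ is symmetric in $\zeta,\zeta'$. What remains is
\begin{equation}\label{two}
8[P(\zeta),P(\zeta')]=\sum_{\alpha,\beta\in\Phi^+}(\alpha\wedge\beta)[x_\alpha^2,x_\beta^2]
-\sum_{\alpha,\mu\in\Phi^+}(\alpha\wedge\mu)\big[\{x_\alpha,x_{-\alpha}\},x_\mu^2\big].
\end{equation}
For $\alpha,\beta\in\Phi$ with $\mu=\alpha+\beta\in\Phi^+$, let
\[
E_{\alpha,\beta}=(\alpha\wedge\beta)\,\eta_{\alpha,\beta}\big\{\{x_\alpha,x_\beta\},x_\mu\big\},
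\]
and let $E_{\alpha,\beta}=0$ for all other pairs. Then $E_{\alpha,\beta}=E_{\beta,\alpha}$. Since $2\mu$ is not a root,
\[
\big\{\{x_\alpha,x_\mu\},x_\beta\big\}-\big\{\{x_\alpha,x_\beta\},x_\mu\big\}=[x_\alpha,[x_\mu,x_\beta]]=0 .
\]
As $[x_\alpha^2,x_\beta^2]=\eta_{\alpha,\beta}\{\{x_\alpha,x_\mu\},x_\beta\}$, the first sum in \eqref{two} is $\sum_{\alpha,\beta\in\Phi^+}E_{\alpha,\beta}$. By the Leibniz rule and \eqref{eta}, the second sum is
\[
\sum_{\alpha\in\Phi,\ \mu\in\Phi^+}\sgn(\alpha)(\alpha\wedge\mu)\big\{\{x_\alpha,[x_{-\alpha},x_\mu]\},x_\mu\big\}
=\sum_{\alpha,\beta\in\Phi}\sgn(\alpha)E_{\alpha,\beta}.
\]
Here the pairs of opposite signs cancel by the symmetry of $E$, and the pairs of negative roots contribute nothing. So the two sums are equal.
\end{proof}

\subsection{Proof of Theorem \ref{thm:embed}}\label{ss:embed}

\subsubsection{The relations}
We check the relations of Theorem \ref{thm:min} for
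\[
b_{i,0}\mapsto b_i,\qquad h_{i,1}\mapsto 2P(\xi_i),\qquad b_{i,1}\mapsto P(y_i).
\]
Lemma \ref{lem:comm} gives \eqref{m1}. By \eqref{bP} and \eqref{lie},
\[
[P(\xi_i),b_j]=2a_{ij}P(y_j),\qquad
[b_i,P(y_j)]+[b_j,P(y_i)]=4\delta_{ij}P(\xi_i)-a_{ij}\{b_i,b_j\}.
\]
These are \eqref{m2} and \eqref{m3}. For $j\ne i$, each of $x_j^\pm$ generates a simple module of dimension $1-c_{ij}$ over the copy of $\mathfrak{sl}_2$ at the node $i$. In this copy, $b_i$ is conjugate to $\sqrt{-d_i}$ times the coroot. Its characteristic polynomial on either module is therefore $\chi_{ij}$, and \eqref{serre} follows. Thus $\varphi$ exists in rank at least two.

\subsubsection{Type $\mathsf A_1$}
Only \eqref{m4} remains to be checked. Regard $\g=\mathfrak{sl}_2$ as the subalgebra of $\mathfrak{sl}_3$ at the first node, with compatible forms. By the PBW theorem, $\Y$ is then a subalgebra of $\Y(\mathfrak{sl}_3)$. Let $\varphi'$ be the homomorphism just constructed for $\mathfrak{sl}_3$.

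Grade $\Y(\mathfrak{sl}_3)$ by the coefficient of $\alpha_2$ in the weight. On the subalgebra spanned by the elements of nonnegative degree, the projection to degree zero is an algebra homomorphism. By \eqref{e1}, $\varphi'(b_{1,0})$ and $\varphi'(h_{1,1})$ lie in this subalgebra and project to the elements $b_1$ and $2P(\xi_1)$ of $\Y$. By \eqref{m2}, $\varphi'(b_{1,1})$ then projects to $P(y_1)$. The three images under $\varphi'$ satisfy \eqref{m4}, by the last assertion of Theorem \ref{thm:min}. Hence so do their projections.

\subsubsection{Injectivity}
The symbols of $\varphi(b_{i,0})$ and $\varphi(h_{i,1})$ are $x_i^+-x_i^-$ and $2\xi_iz$. By \eqref{def}, $\varphi$ is filtered, and the symbols of $\varphi(b_{i,r})$ and $\varphi(h_{i,2r+1})$ are $(x_i^+-(-1)^rx_i^-)z^r$ and $2\xi_iz^{2r+1}$. So $(\gr\varphi)\circ\varrho$ is the inclusion of $\rU(\g[z]^{\check\omega})$ in $\rU(\g[z])$. The map $\varrho$ of \eqref{rho} is surjective, so $\gr\varphi$ is injective, and therefore so is $\varphi$.

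\subsubsection{The image and the coproduct}
The image of $\varphi$ is generated by $\fk$ and $P(\h)$. Since $P-B$ takes values in $\rU(\fk)$, it is also generated by $\fk$ and $B(\h)$. It contains $[B(\zeta),b_\alpha]=\alpha(\zeta)B(y_\alpha)$, hence all of $B(\fp)$, and so it equals $\YiJ$. Formula \eqref{Dh} follows from \eqref{DT}, \eqref{Ph} and $\Delta(x_\alpha^2)=x_\alpha^2\otimes1+1\otimes x_\alpha^2+2x_\alpha\otimes x_\alpha$. Thus $\Delta$ maps the generators $b_{i,0}$ and $h_{i,1}$ into $\Yi\otimes\Y$, which proves the coideal property. \qed

\section{Coproduct of Drinfeld generators}\label{sec:est}

\subsection{The estimates}
We identify $\Yi$ with its image in $\Y$. Let $\Y^0$ be the subalgebra generated by the $\xi_{i,r}$, and $\Y^{\ge0}$ the subalgebra generated by $\Y^0$ and the $x^+_{i,r}$. We use two more standard consequences of the PBW theorem; see \cite{Lev93b,Wen18}. First, $\gr\Y^{\ge0}=\rU(\mathfrak b[z])$, where $\mathfrak b$ is the positive Borel subalgebra. Second, the center of $\Y$ is $\bC$.

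Let $Q_+$ be the set of nonzero $\bN$-linear combinations of simple roots. For a set $\mathsf S$ of weights, $\Y^{\ge0}_{\mathsf S}$ denotes the sum of the corresponding weight spaces of $\Y^{\ge0}$. Put
\begin{align*}
\xi_i(u)&=1+\sum_{r\ge0}\xi_{i,r}u^{-r-1},& x_i^\pm(u)&=\sum_{r\ge0}x^\pm_{i,r}u^{-r-1},\\
h_i(u)&=1+\sum_{r\ge0}h_{i,2r+1}u^{-2r-2},& b_i(u)&=\sum_{r\ge0}b_{i,r}u^{-r-1}.
\end{align*}

\begin{thm}\label{thm:est}
For every simple $\g$, the following congruences hold coefficientwise:
\begin{align}
b_i(u)&\equiv\tfrac12\{x_i^+(u),\xi_i(-u)\}+x_i^-(-u)&&\pmod{\Y^{\ge0}_{\alpha_i+Q_+}},\label{c1}\\
\Delta(b_i(u))&\equiv b_i(u)\otimes\xi_i(-u)+1\otimes b_i(u)&&\pmod{\Yi\otimes\Y^{\ge0}_{Q_+}},\label{c2}\\
h_i(u)&\equiv\xi_i(u)\xi_i(-u)&&\pmod{\Y^{\ge0}_{Q_+}},\label{c3}\\
\Delta(h_i(u))&\equiv h_i(u)\otimes\xi_i(u)\xi_i(-u)&&\pmod{\Yi\otimes\Y^{\ge0}_{Q_+}}.\label{c4}
\end{align}
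\end{thm}

\subsection{Proof of Theorem \ref{thm:est}}
Fix $\zeta\in\h$ with $\alpha_j(\zeta)=1$ for all $j$, and put $D=\ad P(\zeta)$ and $\widehat D=\ad\Delta(P(\zeta))$.

\subsubsection{The series $b_i(u)$}
Here we follow \cite[\S5.3]{Lu25}. By \eqref{shift}, $(u-D)b_i(u)=b_{i,0}$. Modulo any $D$-stable subspace, this equation has only one solution in $u^{-1}\Y[\![u^{-1}]\!]$. By \eqref{y1}, we have $[x_i^+,x_i^-(u)]=\xi_i(u)-1$, and $[x_\alpha,x^-_{i,r}]\in\Y^{\ge0}_{Q_+}$ for $\alpha\in\Phi^+\setminus\{\alpha_i\}$. The latter commutator vanishes unless $\alpha\in\alpha_i+Q_+$. So modulo $\Y^{\ge0}_{\alpha_i+Q_+}$, formulas \eqref{T} and \eqref{Ph} give
\begin{align*}
(u-D)\,\tfrac12\{x_i^+(u),\xi_i(-u)\}&\equiv\tfrac12\{x_i^+,\xi_i(-u)\},\\
(u-D)\,x_i^-(-u)&\equiv-x_i^--\tfrac12\{x_i^+,\xi_i(-u)-1\}.
\end{align*}
The right sides add up to $b_{i,0}$, which proves \eqref{c1}. Likewise, modulo $\Yi\otimes\Y^{\ge0}_{Q_+}$, formulas \eqref{Dh} and \eqref{c1} give
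\begin{align*}
(u-\widehat D)\big(b_i(u)\otimes\xi_i(-u)\big)&\equiv b_{i,0}\otimes\xi_i(-u),\\
(u-\widehat D)\big(1\otimes b_i(u)\big)&\equiv1\otimes b_{i,0}-b_{i,0}\otimes(\xi_i(-u)-1).
\end{align*}
The right sides add up to $\Delta(b_{i,0})$, which proves \eqref{c2}.

\subsubsection{The series $h_i(u)$}
We claim that $\widehat D$ is injective on the quotient $\Y\otimes(\Y/\Y^{\ge0})$. Pass to the associated graded, and then take the terms of highest $z$-degree in the second factor. This reduces the claim to the injectivity of $\ad(\zeta z)$ on $\rU(\g[z])/\rU(\mathfrak b[z])$. By symmetrization, this space embeds equivariantly in the direct sum of the spaces $(\g_{\mu_1}\otimes\dots\otimes\g_{\mu_k})[z_1,\dots,z_k]$, where $\mu_l\in\Phi\cup\{0\}$ and some $\mu_l$ is negative. On each summand, $\ad(\zeta z)$ is multiplication by the nonzero polynomial $\sum_l\mu_l(\zeta)z_l$. The claim follows.

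By \eqref{hh}, $\widehat D$ kills $\Delta(h_i(u))$. By the claim and the coideal property, this series has coefficients in $\Yi\otimes\Y^{\ge0}$. Let $c(u)$ be its component in $\Yi\otimes\Y^0$.

Define a linear map $\lambda_j$ by $\lambda_j(z^s)=(-1)^{s+1}\,1\otimes x^-_{j,s}$. By \eqref{c1} and \eqref{c2}, $\Delta(\br{f}_j)\equiv\lambda_j(f)$ modulo $\Y\otimes\Y^{\ge0}$. In $\Yi$, the identity \eqref{conj} holds to all orders, with $t=u^{-2}$ and $H=h_i(u)$. Apply $\Delta$ to it and take the part of weight $-\alpha_j$ in the second factor. The result is
\[
c(u)\lambda_j(f)=\lambda_j(\gamma f)c(u).
\]
By \eqref{y2}, conjugation by $1\otimes\xi_i(u)$ sends $\lambda_j(f)$ to $\lambda_j\big(\frac{u+z-a_{ij}}{u+z+a_{ij}}f\big)$. So conjugation by $K(u)=1\otimes\xi_i(u)\xi_i(-u)$ also sends $\lambda_j(f)$ to $\lambda_j(\gamma f)$. Therefore $K(u)^{-1}c(u)$ commutes with every $1\otimes x^-_{j,s}$.

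An element of $\Y^0$ that commutes with all $x^-_{j,s}$ also commutes with all $x^+_{j,s}$, as one sees from the anti-involution that fixes $\Y^0$ and exchanges $x^+_{j,s}$ with $x^-_{j,s}$. Such an element is central, hence a scalar. Thus $c(u)=c'(u)\otimes\xi_i(u)\xi_i(-u)$ for some series $c'(u)$. Applying $\mathrm{id}\otimes\varepsilon$ gives $c'(u)=h_i(u)$, which proves \eqref{c4}. Finally, $\varepsilon(h_i(u))=1$ by \eqref{def}, so applying $\varepsilon\otimes\mathrm{id}$ to \eqref{c4} gives \eqref{c3}. \qed

\end{document}
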